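\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title[Collars and $C^\infty$-logarithmic transformations]{Collars,
$C^\infty$-logarithmic transformations and generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Int{\operatorname{Int}}
\def\J{\mathcal{J}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ol{\overline}
\def\w{\wedge}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goto and Hayano that every
logarithmic transformation on a symplectic torus with trivial normal bundle
produces a twisted generalized complex manifold. If the collar used in the
gluing is symplectically orthogonal to the new meridian, the symplectic form
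already matches the local model of a type changing locus and need not be
deformed. We also prove their theorem on arbitrarily many type changing loci
without broken Lefschetz fibrations or Kirby diagrams, and for all
multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Complex and symplectic structures are both special cases of the generalized
complex structures of Hitchin and Gualtieri \cite{Hitchin,Gualtieri}. In
dimension four the two can occur on one connected manifold: a structure may be
symplectic up to a $B$-field on a dense open set, and of complex type on the
rest, which is its type changing locus. We write $\kappa(\J)$ for the number
of connected components of the type changing locus of $\J$.

Cavalcanti and Gualtieri \cite{CG1} showed that a logarithmic transformation
of multiplicity $0$ on a symplectic torus with trivial normal bundle creates
such a locus. Their surgery led to many examples \cite{CG2,Torres}. Goto and
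Hayano \cite[Theorem 3.1]{GH} extended it to all logarithmic transformations,
and showed that every nontrivial one raises $\kappa$ by one. They further
proved that the manifold produced from $(X,\J)$ by a transformation of
multiplicity $0$ carries structures with any number of components greater than
$\kappa(\J)$ \cite[Theorem 4.7]{GH}.

This note contains simpler proofs of both theorems. The difficulty in the first
is that, for multiplicity $m\neq 0$, the usual gluing map pulls the symplectic
form back to a form containing the term $m\,d\log|z|\w d\arg z$, which is too
singular at $z=0$. In \cite{GH} this term is cut off. The cutoff can destroy
non-degeneracy, so the gluing matrix is first put into a normal form and then
altered until its entries satisfy an inequality. The same method is used in
Sillari's extension to higher dimensions \cite[Section 3]{Sillari}. We observe
that the term comes only from the choice of the radial collar. It is absent for
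a collar which is symplectically orthogonal to the new meridian, and every
nontrivial transformation has such a collar. The problem is thus reduced to
one linear equation.

The second theorem is proved in \cite{GH} by locating a piece of a broken
Lefschetz fibration in a Kirby diagram, and extending a diffeomorphism across
its folds with the help of Smale's theorem on diffeomorphisms of $S^2$. We use
instead one fiberwise translation of a trivial torus bundle, which is the
classical move on Seifert invariants. No restriction on the multiplicity is
then needed.

Section \ref{sec_GCS} recalls the description of generalized complex
structures by differential forms, together with the local model. The model and
the treatment of its $B$-field are due to Cavalcanti and Gualtieri \cite{CG1}.
Section \ref{sec_log} proves the main theorem (Theorem \ref{thm_main}).
Section \ref{sec_numbers} treats the number of components
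(Theorem \ref{thm_many} and Corollary \ref{cor_zero}).

Two other papers are close to this one. Torres and Yazinski \cite{TY} obtained
arbitrarily many components by means of fiber sums and the link calculus of
$3$-manifolds. Their Proposition 23 treats symplectic manifolds containing an
essential torus of square zero, and so overlaps with the case of
Theorem \ref{thm_many} in which the transformation is trivial. Cavalcanti and
Wensink \cite{CW} have recently returned to logarithmic transformations, and
they compute and vary the modulus of the resulting elliptic curve. Only
excerpts of that preprint were available to us. We have therefore not compared
its gluing map with ours, and we claim no priority over it.

\section{Generalized complex structures}\label{sec_GCS}

Let $X$ be a $4$-manifold and $H$ a closed real $3$-form on $X$. A section
$V+\xi$ of $(TX\oplus T^*X)\otimes\C$ acts on complex differential forms by
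$(V+\xi)\cdot\rho=\iota_V\rho+\xi\w\rho$. By \cite{Gualtieri}, an
{\it $H$-twisted generalized complex structure} $\J$ is equivalent to a line
subbundle of $\w^\bullet T^*X\otimes\C$ whose local generators $\rho$ have the
following properties:
\begin{enumerate}[(a)]
\item at each point $\rho=e^{B+i\omega}\w\Omega$, where $B,\omega$ are real
$2$-forms and $\Omega$ is a decomposable complex $k$-form, $0\leq k\leq2$;
\item $\Omega\w\ol{\Omega}\w\omega^{2-k}\neq0$ at that point;
\item $d\rho+H\w\rho=(V+\xi)\cdot\rho$ for some local section $V+\xi$.
\end{enumerate}
The integer $k$ is the {\it type} of $\J$ at the point. For a structure of even
type, the {\it type changing locus} is the set of points of type $2$. If $B$ is
any real $2$-form, then $e^{B}\w\rho$ generates an $(H-dB)$-twisted structure
which has the same type as $\J$ at every point.

A symplectic form $\omega$ defines the untwisted structure $\J_\omega$ generated
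by $e^{i\omega}$. A torus $T\subset(X,\J)$ is {\it symplectic} if
$\J=\J_\omega$ near $T$ for a symplectic form $\omega$ which is non-degenerate
on $T$. The parts of (c) of degrees $1$ and $3$ then show that $H=0$ near $T$.

Put $T^k=\R^k/2\pi\Z^k$, and identify $\C^*\times T^2$ with the group
$\R\times T^3$ by writing $z=e^{t+i\theta}$ for the coordinate on $\C^*$. We call
a form {\it constant} if it is invariant under translations.

\begin{lemma}\label{lem_model}
Let $\sigma$ be a constant symplectic form on $\C^*\times T^2$ such that
$\sigma(\partial_t,\partial_\theta)=0$. Then $\C\times T^2$ has a twisted
generalized complex structure of type $2$ on $\{z=0\}$ and of type $0$ elsewhere,
which is untwisted and equal to $\J_\sigma$ on $\{|z|\geq\frac12\}$.
\end{lemma}

\begin{proof}
By hypothesis $\sigma=dt\w\alpha+d\theta\w\beta+\gamma$, where
$\alpha,\beta,\gamma$ are constant forms on $T^2$. Since
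$\sigma^2=2\,dt\w\alpha\w d\theta\w\beta$, we have $\alpha\w\beta\neq0$. Put
$\eta=\beta+i\alpha$ and consider the smooth form
$$
\rho=e^{i\gamma}\w(z+dz\w\eta)
$$
on $\C\times T^2$. Where $z\neq0$, the equality $dz/z=dt+i\,d\theta$ gives
$$
\rho=z\,e^{B+i\sigma},\qquad B=dt\w\beta-d\theta\w\alpha .
$$
Where $z=0$, we have $\rho=e^{i\gamma}\w dz\w\eta$, and
$\eta\w\ol\eta=2i\,\alpha\w\beta\neq0$. So (a) and (b) hold, with the stated
types. If $V$ is a constant complex vector field on $T^2$ with $\eta(V)=-1$, then
$$
d\rho=e^{i\gamma}\w dz=(V-i\,\iota_V\gamma)\cdot\rho ,
$$
which is (c) with $H=0$. Finally, let $\chi(|z|)$ be a smooth function which is
$0$ near $z=0$ and $1$ for $|z|\geq\frac12$. The form $e^{-\chi B}\w\rho$
generates a $d(\chi B)$-twisted structure. On $\{|z|\geq\frac12\}$ this form is
$z\,e^{i\sigma}$, and $d(\chi B)=dB=0$.
\end{proof}

In the language of \cite{CG3}, the hypothesis of the lemma says that $\sigma$
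has zero elliptic residue.

\section{$C^\infty$-logarithmic transformations on symplectic tori}\label{sec_log}

Let $T\subset X$ be a torus with a closed tubular neighborhood
$\nu T\cong D^2\times T^2$. The {\it logarithmic transformation} defined by a
diffeomorphism $\psi:\partial D^2\times T^2\to\partial\nu T$ replaces $X$ by
$$
X_\psi=(X\setminus\Int\nu T)\cup_\psi(D^2\times T^2).
$$
It is {\it trivial} if the new meridian $\psi(\partial D^2\times\{*\})$ is
null-homotopic in $\nu T$.

\begin{theorem}[Goto and Hayano]\label{thm_main}
Let $(X,\J)$ be a twisted generalized complex $4$-manifold and $T\subset X$ a
symplectic torus with trivial normal bundle. For every $\psi$, the manifold
$X_\psi$ has a twisted generalized complex structure $\J_\psi$ which equals $\J$
on $X\setminus\nu T$. If the transformation is nontrivial, then the type changing
locus of $\J_\psi$ has a new component, a torus in $D^2\times T^2$, and
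$\kappa(\J_\psi)=\kappa(\J)+1$.
\end{theorem}

A trivialization of $\nu T$ identifies $\partial\nu T$ with
$\partial D^2\times T^2=T^3$. The new meridian then has a primitive homology class
$\mu=(m,p,q)\in\Z^3$, which we call the {\it slope}. The {\it multiplicity} is
$|m|$, and the transformation is trivial exactly when $(p,q)=(0,0)$. We use the
standard facts which make the operation well defined (see
\cite[Section 8.3]{GS}). Up to a diffeomorphism which is the identity outside
$\nu T$, the following hold.
\begin{enumerate}[(i)]
\item $X_\psi$ depends only on $\pm\mu$, and $\psi$ may be taken to be linear.
Indeed, every diffeomorphism of $T^3$ is isotopic to an element of
$\mathrm{GL}(3,\Z)$, and an element which preserves $\pm(1,0,0)$ extends over
$D^2\times T^2$.
\item $X_\psi$ does not depend on the collars used to define its smooth structure
\cite[Chapter 8, Section 2]{Hirsch}.
\item The transformation may be performed on any smaller tubular neighborhood of
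$T$. Indeed, the region between the two boundaries is a collar, by uniqueness of
tubular neighborhoods.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If the transformation is trivial, then $X_\psi=X$ by (i), and we take
$\J_\psi=\J$. Suppose that it is nontrivial.

By the symplectic neighborhood theorem \cite{Weinstein}, a neighborhood of $T$
is the product of a small disk and $T^2$, with
$\omega=r\,dr\w d\phi+c\,dx\w dy$. Here $(r,\phi)$ are polar coordinates and $c>0$
is a constant. By (iii) and (i), we may assume that $\nu T=\{r\leq r_0\}$ lies in
this neighborhood and that $\psi\in\mathrm{GL}(3,\Z)$. Put $s=(r^2-r_0^2)/2$. A
neighborhood of $\partial\nu T$ is then the subset $\{|s|<\varepsilon\}$ of
$\R\times T^3$, with the constant symplectic form
$$
\omega=ds\w d\phi+c\,dx\w dy .
$$

Regard the slope $\mu=(m,p,q)=\psi_*\partial_\theta$ as a constant vector field on
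$T^3$. Since $(p,q)\neq(0,0)$, there is a vector $v=(0,v_x,v_y)\in\R^3$ such that
\begin{equation}\label{eq_collar}
\omega(\partial_s+v,\,\mu)=m+c\,(qv_x-pv_y)=0 .
\end{equation}
Define
$$
\Psi:\C^*\times T^2=\R\times T^3\longrightarrow\R\times T^3,\qquad
\Psi(t,u)=(t,\ \psi(u)+tv).
$$
This is an isomorphism of Lie groups, so $\sigma=\Psi^*\omega$ is a constant
symplectic form. Equation \eqref{eq_collar} says that
$\sigma(\partial_t,\partial_\theta)=0$. Give $\C\times T^2$ the structure of
Lemma \ref{lem_model}.

The restriction of $\Psi$ to $\{0\leq t<\varepsilon\}$ is a collar of
$X\setminus\Int\nu T$, and it equals $\psi$ at $t=0$. Hence, by (ii),
$$
X_\psi=(X\setminus\nu T)\cup_\Psi\bigl(\{|z|<e^{\varepsilon}\}\times T^2\bigr),
$$
where the two open pieces are glued along $\{0<t<\varepsilon\}$. On this overlap
their structures are $\J_\omega$ and $\J_{\Psi^*\omega}$, and both twisting forms
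vanish. So they define a twisted generalized complex structure $\J_\psi$ on
$X_\psi$. Its type changing locus is the disjoint union of that of $\J$ and the
torus $\{z=0\}$.
\end{proof}

\begin{remark}
The gluing maps of \cite{CG1} and \cite{GH} correspond to $v=0$, which solves
\eqref{eq_collar} only when $m=0$. The translation $tv=(\log|z|)\,v$ is what we add
to their construction. Translations proportional to $\log z$ are familiar from
Kodaira's holomorphic logarithmic transformations \cite{Kodaira}.
\end{remark}

\section{Numbers of components of the type changing locus}\label{sec_numbers}

To obtain many components, we split one logarithmic transformation into
many nontrivial ones on parallel tori, and apply Theorem \ref{thm_main} to each.

\subsection{Parallel tori}

We now write slopes as $(m,\lambda)\in\Z\times\Z^2$. Let
$D_1,\dots,D_n\subset\Int D^2$ be disjoint closed round disks. Denote by
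$W(\mu_1,\dots,\mu_n)$ the result of performing on $D^2\times T^2$ the
transformations of slopes $\mu_j$ on the tubes $D_j\times T^2$. The next lemma is
the version for torus fibers of the usual change of Seifert invariants under a
change of section \cite{Orlik}.

\begin{lemma}\label{lem_slopes}
Let $\mu_j=(m_j,\lambda_j)$ be slopes, and let $w_1,\dots,w_n\in\Z^2$ have sum
zero. Put $\mu_j'=(m_j,\lambda_j+m_jw_j)$. Then there is a diffeomorphism
$W(\mu_1,\dots,\mu_n)\to W(\mu'_1,\dots,\mu'_n)$ which is the identity near the
boundary.
\end{lemma}

\begin{proof}
Let $a_j$ be the center of $D_j$, and put $P=D^2\setminus\bigcup_j\Int D_j$. The map
$$
g:P\to T^2,\qquad g(\zeta)=\sum_j\arg(\zeta-a_j)\,w_j
$$
sends $\partial D_j$ to a loop of class $w_j$, and $\partial D^2$ to a loop of class
$\sum_jw_j=0$. So $g$ lifts to $\R^2$ on a collar of $\partial D^2$, and by cutting
off the lift we may assume that $g=0$ near $\partial D^2$. The diffeomorphism
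$G(\zeta,u)=(\zeta,u+g(\zeta))$ of $P\times T^2$ is the identity near
$\partial D^2\times T^2$. If $\psi_j$ is a gluing map of slope $\mu_j$, then
$G\circ\psi_j$ has slope $\mu_j'$. With these gluing maps, $G$ extends by the identity
over the $n$ attached copies of $D^2\times T^2$.
\end{proof}

\begin{theorem}\label{thm_many}
Let $(X,\J)$, $T$ and $\psi$ be as in Theorem \ref{thm_main}. Let $n\geq1$ if the
transformation is nontrivial, and $n\geq2$ if it is trivial. Then $X_\psi$ has a
twisted generalized complex structure $\J'$ which equals $\J$ on
$X\setminus\nu T$ and satisfies $\kappa(\J')=\kappa(\J)+n$.
\end{theorem}

\begin{proof}
The case $n=1$ is Theorem \ref{thm_main}, so let $n\geq2$. As before, we may assume
that $\nu T$ is a symplectic product of a disk and $T^2$, so that all the tori
$\{\zeta\}\times T^2$ are symplectic. Let $(m,\lambda)$ be the slope of $\psi$, and
center $D_1$ at the origin. Then $X_\psi$ is obtained by replacing $\nu T$ with
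$W((m,\lambda),(1,0),\dots,(1,0))$. By Lemma \ref{lem_slopes}, for any $w\in\Z^2$
we may use instead the $n$ slopes
$$
(m,\ \lambda-m(n-1)w),\quad(1,w),\quad\dots,\quad(1,w).
$$
Choose $w\neq0$ with $m(n-1)w\neq\lambda$, which is possible because
$(m,\lambda)\neq0$. All $n$ transformations are now nontrivial. Apply
Theorem \ref{thm_main} to them in turn; the $j$-th application does not change the
structure outside $D_j\times T^2$.
\end{proof}

\subsection{Transformations of multiplicity $0$}

Let $X'$ be obtained from $X$ by a transformation of multiplicity $0$ on $T$. After
a linear change of coordinates on $T^2$ the slope is $(0,1,0)$, so we may take
$\psi(\theta,x,y)=(x,\theta,y)$. The parallel copy $\{\phi=0\}\subset\partial\nu T$
of $T$ then bounds the solid torus $D^2\times\{0\}\times S^1$ in $X'$. Let $S$ be
the sphere obtained by compressing this torus along a meridian disk of the solid
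torus. This is the sphere fiber of the broken fibration used in
\cite[Section 4.2]{GH}. The {\it Gluck twist} on $S$ removes a neighborhood
$S^2\times D^2$ and reglues it by the map which rotates $S^2\times\{e^{i\theta}\}$
through the angle $\theta$ about a fixed axis.

\begin{corollary}[{\cite[Theorem 4.7]{GH}}]\label{cor_zero}
Let $(X,\J)$ and $T$ be as in Theorem \ref{thm_main}. For every integer
$n>\kappa(\J)$, both $X'$ and its Gluck twist on $S$ have twisted generalized
complex structures whose type changing loci have $n$ components.
\end{corollary}

\begin{proof}
The transformation is nontrivial, so Theorem \ref{thm_many} applies to $X'$. The
sphere $S$ bounds a $3$-ball, namely the solid torus cut along the meridian disk.
Its Gluck twist is therefore the connected sum of $X'$ with the Gluck twist of $S^4$
on an unknotted sphere. The latter is $S^4$, since the rotations extend over the
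exterior $B^3\times S^1$ (cf.\ \cite{Gluck}). So the two manifolds are diffeomorphic.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.9]{GH}, \cite{TY}}]
For every $n\geq1$, there is a twisted generalized complex structure $\J_n$ on
$S^1\times S^3$ with $\kappa(\J_n)=n$.
\end{corollary}

\begin{proof}
Take $X=S^2\times T^2$ with a product symplectic form, and $T=\{*\}\times T^2$. The
map $\psi$ above fixes $y$ and exchanges the other two coordinates. Hence $X'$ is the
product of a circle with the union of two solid tori glued meridian to longitude,
which is $S^3$. Apply Corollary \ref{cor_zero}.
\end{proof}

\begin{remark}
The remaining applications in \cite{GH} concern elliptic surfaces and connected
sums. They combine Theorem \ref{thm_main} or Corollary \ref{cor_zero} with
previously known descriptions of those manifolds, and we do not repeat them.
\end{remark}

\end{document}
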